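\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\dto}{\overset{d}{\to}}
\newcommand{\pto}{\overset{p}{\to}}
\newcommand{\xo}{\mathring x}
\allowdisplaybreaks

\begin{document}

\title[Two-Step GMM in Dynamic Panels]{Two-Step GMM Inference in Dynamic Panels with Proportionally Many Instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the limit distributions of the two-step Arellano--Bond estimator and its Sargan--Hansen statistic when the number of instruments is any fraction $c<1$ of the number of units, so that the estimated weighting matrix need not be consistent. The errors are independent but may be skewed, and heteroskedastic across both units and periods. The estimator is asymptotically normal and correctly centered. Its conventional variance estimate is inconsistent in general, whereas the finite sample correction of Windmeijer (2005) is consistent. The Sargan--Hansen statistic is less dispersed than a chi-square and is shifted to the right, even with normal errors. We propose a closed-form correction that restores a standard normal limit.
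\end{abstract}

\maketitle

\section{Introduction}

This paper establishes the limit theory of two-step generalized method of moments (GMM) inference in dynamic panels when the number of instruments is proportional to the number of cross-sectional units. We study three standard tools: the estimator of Arellano and Bond (1991) with every available lag as an instrument and an unrestricted weighting matrix, the standard errors of Windmeijer (2005), and the overidentification test of Sargan (1958) and Hansen (1982). The first two remain valid. The test fails in both location and scale, and we supply a correction for it.

A panel with $T$ periods and $d$ variables yields $m=dT(T-1)/2$ moment conditions. With two variables and eight periods the weighting matrix already has 1596 distinct entries, to be estimated from perhaps $N=100$ countries. The consequences are known mainly from simulations. Conventional two-step standard errors are far too small, and the overidentification test may almost never reject, see e.g.\ Bowsher (2002), Roodman (2009) and Kiviet et al.\ (2017). Windmeijer's correction repairs the standard errors remarkably well. Yet its justification, like that of its extension by Hwang et al.\ (2022), is an expansion with $m$ fixed, in which the correction vanishes in the limit.

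Existing large $T$ theory avoids the unrestricted weighting matrix. Alvarez and Arellano (2003) treat the one-step estimator, Hayakawa (2015) sets the off-diagonal blocks of the weighting matrix to zero, and Chernozhukov et al.\ (2024) select the moments by lasso. General results for GMM with many moments and estimated weights require $m^2/N\to0$ or more, see Koenker and Machado (1999), Donald et al.\ (2003) and Newey and Windmeijer (2009). The small bias rule of Chen et al.\ (2019) for dynamic panels reads $T^3/N\to0$. Newey and Windmeijer (2009, p.~689) single out the control of the weighting matrix as the obstacle to taking $m$ proportional to $N$.

Our only rate condition is $\limsup m/N<1$. Little more can be asked, since the weighting matrix does not exist for $m>N$. We show that the two-step estimator is asymptotically normal with no bias, and that Windmeijer's formula estimates its variance consistently. The formula succeeds because the effect that it was designed to capture becomes first order. With homoskedastic errors and $m/N\to c$, the true variance is $1+c-c^2$ times the classical one, while the conventional estimate converges to $1-c$ times the classical one. The closest precedent is Hwang (2021), where the first step also affects the limit, but with fixed numbers of moments and of large clusters.

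For the overidentification statistic, the closest result is due to Boot and Ligtenberg (2023). They allow $m$ proportional to $N$ and prove asymptotic normality of the GMM criterion at the true parameter, centered at $m$, provided that the moment vector is symmetrically distributed. A similar centering and a reduced variance arise for vectors with independent coordinates in Pan and Zhou (2011), and for homoskedastic instrumental variables regression in Anatolyev and Gospodinov (2011). Dynamic panel moments are products of shocks. They are neither symmetric nor coordinatewise independent, even if the shocks are normal, and we find that centering at $m$ is then incorrect. We remove the shift with a simple function of the hat matrix of the moments.

Section~\ref{sec:model} sets out the model and assumptions. Section~\ref{sec:est} studies the estimator and Section~\ref{sec:J} the test. Section~\ref{sec:size} evaluates the implied asymptotic sizes. The theorems are proved in Appendix~\ref{app:thm}, using lemmas from Appendix~\ref{app:lem}.

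\section{Two-Step GMM in Dynamic Panel Regression}\label{sec:model}

We observe $d$-vectors $z_{i0},\dots,z_{iT}$, $i=1,\dots,N$, generated by
\[
z_{it}=\Phi z_{i,t-1}+\alpha_i+e_{it},\qquad t=1,\dots,T,
\]
as in Holtz-Eakin et al.\ (1988). Interest lies in the first equation,
\begin{equation}\label{model}
y_{it}=x_{it}'\theta+\eta_i+v_{it},\qquad x_{it}=z_{i,t-1},
\end{equation}
where $y_{it}$, $\eta_i$ and $v_{it}$ are the first entries of $z_{it}$, $\alpha_i$ and $e_{it}$. For $d=1$ this is the panel autoregression. For $d>1$ it also contains predetermined covariates, which may respond to past errors. Put $e_{i0}=(z_{i0}',\alpha_i')'$, $\Gamma_{it}=Ee_{it}e_{it}'$ and $\sigma_{it}^2=Ev_{it}^2$. The letter $C$ stands for finite positive constants that do not depend on $N,T,i,t$. Distributions may change with $N$.

\begin{assumption}\label{a1}
The dimension $d$ and the matrix $\Phi$ are fixed, and the eigenvalues of $\Phi$ lie inside the unit circle.
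\end{assumption}

\begin{assumption}\label{a2}
The vectors $e_{it}$, $1\le i\le N$, $0\le t\le T$, are independent with mean zero. The eigenvalues of $\Gamma_{it}$ exceed $C^{-1}$, and $\sup_{N,i,t}E\|e_{it}\|^q<\infty$ for every $q$.
\end{assumption}

\begin{assumption}\label{a3}
$N,T\to\infty$ and $\limsup m/N<1$, where $m=dT(T-1)/2$.
\end{assumption}

The shocks may be skewed or discrete, and their covariance matrices may vary over $i$ and $t$ in any pattern. The initial value need not be stationary and may be correlated with the individual effect. Independence over time and the zero mean of $e_{i0}$ are both used in the proofs. We make no claim for ARCH errors, time effects or system GMM.

The individual effects are removed by forward orthogonal deviations,
\[
y_{it}^*=\Big(\frac{T-t}{T-t+1}\Big)^{1/2}\Big(y_{it}-\frac1{T-t}\sum_{r>t}y_{ir}\Big),\qquad t=1,\dots,T-1,
\]
with $x_{it}^*$ and $v_{it}^*$ defined likewise. First differences give the same estimators, see Arellano and Bover (1995). With instruments $z_i^t=(z_{i0}',\dots,z_{i,t-1}')'$, stack over $t<T$ to form the $m$ moments and their negative Jacobian,
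\[
g_i(b)=\big(z_i^t(y_{it}^*-x_{it}^{*\prime}b)\big)_{t<T},\qquad q_i=\big(z_i^tx_{it}^{*\prime}\big)_{t<T},
\]
with averages $\bar g(b)$ and $\bar q$. The one-step estimator $\hat\theta_1$ minimizes $\bar g(b)'\hat W\bar g(b)$, where $\hat W$ is block diagonal with blocks $(N^{-1}\sum_iz_i^tz_i^{t\prime})^{-1}$. Put $\hat g_i=g_i(\hat\theta_1)$ and let $\hat\Omega=N^{-1}\sum_i\hat g_i\hat g_i'$ be the usual uncentered estimate. The two-step estimator and the Sargan--Hansen statistic are
\[
\hat\theta_2=\arg\min_b\ \bar g(b)'\hat\Omega^{-1}\bar g(b),\qquad J=N\bar g(\hat\theta_2)'\hat\Omega^{-1}\bar g(\hat\theta_2).
\]
We show that all inverses exist with probability tending to one.

\section{Asymptotic Distribution of $\hat\theta_2$}\label{sec:est}

\subsection{Validity of the Windmeijer Correction}
The conventional variance estimates for the two steps are
\[
\hat V_1=\tfrac1N(\bar q'\hat W\bar q)^{-1}\bar q'\hat W\hat\Omega\hat W\bar q\,(\bar q'\hat W\bar q)^{-1},\qquad \hat V_2=\tfrac1N(\bar q'\hat\Omega^{-1}\bar q)^{-1}.
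\]
Let $\hat D$ be the derivative of $\hat\theta_2$ with respect to $\hat\theta_1$. If $q_{il}$ is column $l$ of $q_i$, then column $l$ of $\hat D$ is
\[
(\bar q'\hat\Omega^{-1}\bar q)^{-1}\bar q'\hat\Omega^{-1}\Big\{\frac1N\sum_i(q_{il}\hat g_i'+\hat g_iq_{il}')\Big\}\hat\Omega^{-1}\bar g(\hat\theta_2).
\]
Windmeijer's estimate is $\hat V_W=\hat V_2+\hat D\hat V_2+\hat V_2\hat D'+\hat D\hat V_1\hat D'$.

\begin{theorem}\label{thm:W}
Let Assumptions \ref{a1}--\ref{a3} hold. There are nonrandom matrices $V_N$, with eigenvalues bounded and bounded away from zero, such that
\[
V_N^{-1/2}\sqrt{NT}(\hat\theta_2-\theta)\dto\cN(0,I_d),\qquad NT\hat V_W-V_N\pto0 .
\]
In particular, $\hat V_W^{-1/2}(\hat\theta_2-\theta)\dto\cN(0,I_d)$.
\end{theorem}

The absence of bias is not automatic. Correlation between the moments and their estimated weights biases GMM, as Altonji and Segal (1996) stressed, and a Cauchy--Schwarz bound on this bias diverges in our setting. Lemmas~\ref{l:mu} and~\ref{l:third} show that it is negligible because each moment is a bilinear form in shocks of different dates.

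\subsection{The Cost of the Second Step}
The variance is explicit when the units share their covariance matrices. Let $\xo_{it}=x_{it}-(I-\Phi)^{-1}\alpha_i$, $M_{it}=E\xo_{it}\xo_{it}'$, $M=(NT)^{-1}\sum_{i,t}M_{it}$ and
\[
V_0=\Big(\frac1{NT}\sum_{i,t}\frac{M_{it}}{\sigma_{it}^2}\Big)^{-1},\qquad V_1=M^{-1}\Big(\frac1{NT}\sum_{i,t}\sigma_{it}^2M_{it}\Big)M^{-1}.
\]
Here $V_1$ is the asymptotic variance of the one-step estimator. In the setting of the next theorem, $V_0$ is the classical efficient GMM variance.

\begin{theorem}\label{thm:V}
Let Assumptions \ref{a1}--\ref{a3} hold, let $\Gamma_{it}$ not depend on $i$, and let $m/N\to c\in[0,1)$. Then $\hat D\pto cI_d$,
\[
V_N=(1-c)(1+2c)V_0+c^2V_1+o(1),\qquad NT\hat V_2=(1-c)V_0+o_p(1).
\]
\end{theorem}

To see where these expressions come from, let $\tilde\theta$ be the infeasible estimator whose weighting matrix is evaluated at $\theta$ instead of $\hat\theta_1$. The proofs give
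\[
\hat\theta_2-\theta=(\tilde\theta-\theta)+c(\hat\theta_1-\theta)+o_p\big((NT)^{-1/2}\big).
\]
The asymptotic variance of $\tilde\theta$ and its covariance with $\hat\theta_1$ both equal $(1-c)V_0$. Thus $\hat V_2$ is correct for $\tilde\theta$ but not for $\hat\theta_2$. The theorem also shows that the second step improves the estimation of $a'\theta$ exactly when the limit of $a'V_1a/a'V_0a$ exceeds $(1+2c)/(1+c)$.

\section{Many-Instrument Robust Testing}\label{sec:J}

\subsection{Discussion}
The chi-square approximation to $J$ asserts that $(J-m)/\sqrt{2m}$ is asymptotically standard normal. This fails for every $c>0$.

\begin{theorem}\label{thm:J}
Under the conditions of Theorem~\ref{thm:V},
\[
\frac{J-m}{\sqrt{2m}}\dto\cN\Big(\frac{2c(1-c)}{\sqrt d},\ 1-c\Big).
\]
\end{theorem}

The shift does not depend on the distribution of the shocks. For three dates $r<s<t$, the products $v_rv_s$, $v_sv_t$ and $v_rv_t$ are uncorrelated, yet their joint third moment $Ev_r^2v_s^2v_t^2$ is positive. There are of order $T^3$ such triples, and each contributes a term of order $1/N$ to the center of $J$. When $m$ is proportional to $N$, the total has the same order as the standard deviation of $J$.

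\subsection{Bias-Corrected Test Statistic}
Let $\hat P_{ij}=\hat g_i'\hat\Omega^{-1}\hat g_j/N$ be the entries of the hat matrix of the moments, and define
\[
\hat b=\sum_{i\ne j}\frac{\hat P_{ij}^3}{(1-\hat P_{ii})(1-\hat P_{jj})},\qquad \hat s^2=2\sum_i\hat P_{ii}(1-\hat P_{ii}).
\]
The scale $\hat s$ is that of Boot and Ligtenberg (2023), evaluated at $\hat\theta_1$. The centering $\hat b$ comes from the exact leave-two-out identity \eqref{two} below. Related identities are used in fixed dimension by Wang and Zhou (2026).

\begin{theorem}\label{thm:Jc}
Under Assumptions \ref{a1}--\ref{a3},
\[
\mathcal J:=\frac{J-(m-d)-\hat b}{\hat s}\dto\cN(0,1).
\]
\end{theorem}

The test rejects for large $\mathcal J$. It needs no tuning parameter or resampling, allows heteroskedasticity across units, and has correct asymptotic size whether or not $m/N\to0$.

\section{Asymptotic Size in the Panel Autoregression}\label{sec:size}

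Take $d=1$, a constant error variance and identically distributed units. Then $V_0$ and $V_1$ both tend to $1-\theta^2$, so that
\[
\sqrt{NT}(\hat\theta_2-\theta)\dto\cN\big(0,(1+c-c^2)(1-\theta^2)\big).
\]
Table~\ref{tab} evaluates our limit laws; it is not a simulation. The conventional $t$-test over-rejects severely. The conventional $J$ test over-rejects mildly for small $c$ and ceases to reject as $c$ approaches one, the latter in line with Bowsher (2002). Correcting its scale without correcting its center leads to substantial over-rejection.

\begin{table}[ht]
\centering\small
\begin{tabular}{lrrrrr}
\toprule
$c$&0.10&0.25&0.50&0.75&0.90\\
\midrule
Two-sided $t$-test with $\hat V_2$&7.5&11.9&21.5&36.8&55.3\\
Two-sided $t$-test with $\hat V_W$&5.0&5.0&5.0&5.0&5.0\\
$J$ with chi-square critical value&6.1&7.1&5.3&0.6&0.0\\
$\mathcal J$ with $\hat b$ omitted&7.3&11.3&17.4&18.5&14.1\\
$\mathcal J$&5.0&5.0&5.0&5.0&5.0\\
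\bottomrule
\end{tabular}
\medskip
\caption{Limiting null rejection probabilities, in percent, at nominal level 5\%.}\label{tab}
\end{table}

\begin{thebibliography}{99}\small
\bibitem{AS} Altonji, J. G. and L. M. Segal (1996). Small-sample bias in GMM estimation of covariance structures. \emph{J. Bus. Econom. Statist.} 14, 353--366.
\bibitem{AA} Alvarez, J. and M. Arellano (2003). The time series and cross-section asymptotics of dynamic panel data estimators. \emph{Econometrica} 71, 1121--1159.
\bibitem{AG} Anatolyev, S. and N. Gospodinov (2011). Specification testing in models with many instruments. \emph{Econometric Theory} 27, 427--441.
\bibitem{AB} Arellano, M. and S. Bond (1991). Some tests of specification for panel data: Monte Carlo evidence and an application to employment equations. \emph{Rev. Econom. Stud.} 58, 277--297.
\bibitem{ABo} Arellano, M. and O. Bover (1995). Another look at the instrumental variable estimation of error-components models. \emph{J. Econometrics} 68, 29--51.
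\bibitem{BS} Bai, Z. and J. W. Silverstein (2010). \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed. Springer.
\bibitem{BL} Boot, T. and J. W. Ligtenberg (2023). Identification- and many moment-robust inference via invariant moment conditions. arXiv:2303.07822.
\bibitem{BLM} Boucheron, S., G. Lugosi and P. Massart (2013). \emph{Concentration Inequalities}. Oxford University Press.
\bibitem{Bo} Bowsher, C. G. (2002). On testing overidentifying restrictions in dynamic panel data models. \emph{Econom. Lett.} 77, 211--220.
\bibitem{Bu} Burkholder, D. L. (1988). Sharp inequalities for martingales and stochastic integrals. \emph{Ast\'erisque} 157--158, 75--94.
\bibitem{CCF} Chen, S., V. Chernozhukov and I. Fern\'andez-Val (2019). Mastering panel metrics: causal impact of democracy on growth. \emph{AEA Papers and Proceedings} 109, 77--82.
\bibitem{CFHW} Chernozhukov, V., I. Fern\'andez-Val, C. Huang and W. Wang (2024). Arellano--Bond LASSO estimator for dynamic linear panel models. arXiv:2402.00584.
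\bibitem{DIN} Donald, S. G., G. W. Imbens and W. K. Newey (2003). Empirical likelihood estimation and consistent tests with conditional moment restrictions. \emph{J. Econometrics} 117, 55--93.
\bibitem{H} Hansen, L. P. (1982). Large sample properties of generalized method of moments estimators. \emph{Econometrica} 50, 1029--1054.
\bibitem{Ha} Hayakawa, K. (2015). The asymptotic properties of the system GMM estimator in dynamic panel data models when both $N$ and $T$ are large. \emph{Econometric Theory} 31, 647--667.
\bibitem{HNR} Holtz-Eakin, D., W. Newey and H. S. Rosen (1988). Estimating vector autoregressions with panel data. \emph{Econometrica} 56, 1371--1395.
\bibitem{Hw} Hwang, J. (2021). Simple and trustworthy cluster-robust GMM inference. \emph{J. Econometrics} 222, 993--1023.
\bibitem{HKL} Hwang, J., B. Kang and S. Lee (2022). A doubly corrected robust variance estimator for linear GMM. \emph{J. Econometrics} 229, 276--298.
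\bibitem{KPP} Kiviet, J., M. Pleus and R. Poldermans (2017). Accuracy and efficiency of various GMM inference techniques in dynamic micro panel data models. \emph{Econometrics} 5, 14.
\bibitem{KMa} Koenker, R. and J. A. F. Machado (1999). GMM inference when the number of moment conditions is large. \emph{J. Econometrics} 93, 327--344.
\bibitem{KM} Koltchinskii, V. and S. Mendelson (2015). Bounding the smallest singular value of a random matrix without concentration. \emph{Int. Math. Res. Not.} 2015, 12991--13008.
\bibitem{NW} Newey, W. K. and F. Windmeijer (2009). Generalized method of moments with many weak moment conditions. \emph{Econometrica} 77, 687--719.
\bibitem{PZ} Pan, G. M. and W. Zhou (2011). Central limit theorem for Hotelling's $T^2$ statistic under large dimension. \emph{Ann. Appl. Probab.} 21, 1860--1910.
\bibitem{R} Roodman, D. (2009). A note on the theme of too many instruments. \emph{Oxford Bull. Econom. Statist.} 71, 135--158.
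\bibitem{S} Sargan, J. D. (1958). The estimation of economic relationships using instrumental variables. \emph{Econometrica} 26, 393--415.
\bibitem{Ti} Tikhomirov, A. N. (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. \emph{Theory Probab. Appl.} 25, 790--809.
\bibitem{Tr} Tropp, J. A. (2016). The expected norm of a sum of independent random matrices: an elementary approach. In \emph{High Dimensional Probability VII}, 173--202. Birkh\"auser.
\bibitem{WZ} Wang, S. and W. Zhou (2026). Hotelling's $T^2$ and the generalized domain of attraction of the normal law. arXiv:2611.14977.
\bibitem{W} Windmeijer, F. (2005). A finite sample correction for the variance of linear efficient two-step GMM estimators. \emph{J. Econometrics} 126, 25--51.
\end{thebibliography}

\appendix

\section{Proofs of theorems}\label{app:thm}

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean or spectral norm and $\|\cdot\|_F$ for the Frobenius norm. The statement $X=O_L(a)$ means that $(E\|X\|^q)^{1/q}\le C_qa$ for every $q$, uniformly in all indices and in any nonrandom vectors or matrices involved. Such bounds multiply, by H\"older's inequality. The operator $E_i$ integrates over unit $i$ only. Put
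\[
\kappa=T/\sqrt N=O(1),\qquad \omega=T^{3/2}/N=\kappa^2T^{-1/2}.
\]

\emph{Change of basis.} We have $x_{it}^*=\xo_{it}^*$ and $\xo_{it}=\sum_{s<t}\Pi_{ts}e_{is}$, where $\|\Pi_{ts}\|\le C\rho^{t-s}$ for some $\rho<1$ and $\Pi_{t,t-1}=I$ for $t\ge2$. Let $e_i$ stack $e_{i0},\dots,e_{iT}$, and stack
\[
\psi_i=(e_{is}v_{it})_{0\le s<t\le T}\in\mathbb R^{m+2dT},\qquad \dot\psi_i=(e_{is}\xo_{it}')_{0\le s<t\le T}.
\]
A coefficient vector $a=(a_{st})$ conformable with $\psi_i$ is called an \emph{array}. It is \emph{banded} if $\|a_{st}\|\le C\rho^{t-s}$. The columns of $\gamma_i=E\dot\psi_i=(\Gamma_{is}\Pi_{ts}')$ are banded. The matrix $\Lambda_i=E\psi_i\psi_i'$ is block diagonal with blocks $\sigma_{it}^2\Gamma_{is}$.

Write $v_{it}^*=\sum_{r\ge t}F_{tr}v_{ir}$, so that $FF'=I_{T-1}$. A linear combination of the entries of $g_i(\theta)$ has the form $\sum_{t<T}(f_t'e_i)v_{it}^*$, where $f_t'e_i$ is a combination of the entries of $z_i^t$. It satisfies
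\begin{equation}\label{iso}
\sum_{t<T}(f_t'e_i)v_{it}^*=a'\psi_i\quad\text{for an array with}\quad\|a\|^2=\sum_{t<T}\|f_t\|^2 .
\end{equation}
The entries of $z_i^t$ are linearly independent forms in $e_i$. Hence these arrays form a space $\mathcal M$ of dimension $m$ and codimension $2dT$. Let the columns of $H$ be an orthonormal basis of $\mathcal M$. Our statistics are invariant to a nonsingular transformation of the moments, with $\hat W$ transformed accordingly. We may therefore take
\[
g_i(\theta)=\xi_i:=H'\psi_i,\qquad q_i=H'\dot\psi_i=\sqrt T\,U_i+w_i,\qquad U_i=H'\gamma_i/\sqrt T .
\]
Let $\bar\xi,\bar w,\bar\gamma,\bar\Sigma,U$ be the averages of $\xi_i,w_i,\gamma_i,\Sigma_i,U_i$, where $\Sigma_i=H'\Lambda_iH$. The $U_i$ are bounded, $Ew_i=0$, and the eigenvalues of $\Sigma_i$ lie in $[C^{-1},C]$.

\emph{Deleting units.} We use the leave-one-out method of random matrix theory, see Bai and Silverstein (2010). With $\varepsilon=N^{-3}$ and $\phi(h)=1/(1+h)$, put
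\[
S=\frac1N\sum_i\xi_i\xi_i',\qquad A=(S+\varepsilon I)^{-1},\qquad\ell=A\bar\xi,\qquad P_{ij}=\xi_i'A\xi_j/N .
\]
Subscripts on $S,A,\ell$ indicate that the listed units are deleted, keeping the divisor $N$. Let $\phi_i=\phi(\xi_i'A_i\xi_i/N)$ and $r_i=\xi_i'\ell_i$. We write $\phi_{j|i}$ and $\phi_{k|ij}$ for the versions of $\phi_j$ and $\phi_k$ in which the units after the bar are deleted. The Sherman--Morrison formula gives
\begin{equation}\label{SM}
\begin{gathered}
A=A_i-\phi_iA_i\xi_i\xi_i'A_i/N,\qquad A\xi_i=\phi_iA_i\xi_i,\qquad \ell=\ell_i+\phi_i(1-r_i)A_i\xi_i/N,\\
P_{ii}=1-\phi_i,\qquad \textstyle\sum_{j\ne i}P_{ij}=\phi_ir_i,\qquad \xi_i'\ell=1-\phi_i+\phi_ir_i .
\end{gathered}
\end{equation}
By \eqref{ES} and Lemmas~\ref{l:unit} and~\ref{l:eig}, $A=O_L(1)$ and $\xi_i,w_i=O_L(T)$, while $\bar\xi,\bar w,\ell,r_i=O_L(\kappa)$ and $P_{ij}=O_L(T/N)$ for $i\ne j$. The same holds after deletions. We use these bounds without comment.

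\emph{Deterministic equivalents.} Define
\[
\bar A=EA,\quad\bar\phi_i=\phi(\tr\Sigma_i\bar A/N),\quad\Lambda_\phi=\frac1N\sum_i\bar\phi_i\Lambda_i,\quad Q=\Big(\frac1N\sum_i\bar\phi_i\Sigma_i\Big)^{-1}.
\]
The eigenvalues of $\Lambda_\phi$ and $Q=(H'\Lambda_\phi H)^{-1}$ lie in $[C^{-1},C]$. The matrix $R=\Lambda_\phi^{-1}-HQH'$ is positive semidefinite and bounded, has rank $2dT$, and satisfies $R\Lambda_\phi H=0$. The columns of $\Lambda_\phi^{-1}\bar\gamma$ are banded, so Lemma~\ref{l:band}(i) gives $R\bar\gamma=O(\sqrt{\log T})$. Thus
\begin{equation}\label{QU}
\sqrt T\,HQU=\Lambda_\phi^{-1}\bar\gamma+O(\sqrt{\log T}),\qquad U'QU=T^{-1}\bar\gamma'\Lambda_\phi^{-1}\bar\gamma+o(1).
\end{equation}
The blocks $(t-1,t)$ of $\bar\gamma$ show that the last matrix has eigenvalues bounded away from zero. Finally, set
\begin{gather*}
V_2=(U'QU)^{-1},\qquad D=V_2\,\frac1N\sum_i(1-\bar\phi_i)U'QU_i,\\
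V_N=V_2+DV_2+V_2D'+DV_1D'.
\end{gather*}

\subsection{Proofs for Section \ref{sec:est}}

\begin{proof}[Proof of Theorem \ref{thm:W}]
We may argue along subsequences on which all bounded nonrandom scalars and $d\times d$ matrices below converge.

\emph{Step 1: a joint central limit theorem.} Let $u=Ua$ with $a$ fixed, and let $b\in\mathbb R^m$ be bounded and nonrandom. We apply Lemma~\ref{l:clt} to $X=\sqrt N(u'\ell+b'\bar\xi)$. By \eqref{SM} we can take
\[
X_i=N^{-1/2}(\phi_iA_iu+b)'\xi_i,\qquad\Delta_i=N^{-1/2}\{\phi_i(1-r_i)A_iu+b\}'\xi_i .
\]
Lemma~\ref{l:third}(i) gives $NE_iX_i=O_L(T^{-1/4})$. By Lemmas~\ref{l:res}(ii) and~\ref{l:third}(iii), both $NE_i(X_i\Delta_i)$ and $NE_iX_i^2$ equal
\[
(\bar\phi_iA_iu+b)'\Sigma_i(\bar\phi_iA_iu+b)+O_L(T^{-1/2}).
\]
Deleting another unit changes this quadratic form by $O_L(1/N)$, so by \eqref{ES} it is within $O_L(N^{-1/2})$ of its mean. Moreover $\sum_iX_i^2=(Au+b)'S(Au+b)$ and $AS=I-\varepsilon A$. By Lemma~\ref{l:res}(iii), $X$ is therefore asymptotically normal with mean zero and variance
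\begin{equation}\label{joint}
u'Qu+2u'b+b'\bar\Sigma b .
\end{equation}
With Lemma~\ref{l:one}, this shows in particular that $\delta:=\sqrt{NT}(\hat\theta_1-\theta)=O_p(1)$.

\emph{Step 2: the estimated weights.} Put $\tilde q_i=q_i/\sqrt T$ and $K_l=N^{-1}\sum_i\tilde q_{il}\xi_i'$, so that $\hat g_i=\xi_i-N^{-1/2}\tilde q_i\delta$. Lemma~\ref{l:eig} gives $N^{-1}\sum_i\tilde q_{il}\tilde q_{il}'=O_p(1)$. For every vector $x$,
\begin{equation}\label{bessel}
\|S^{-1/2}K_l'x\|^2\le N^{-1}\textstyle\sum_i(\tilde q_{il}'x)^2 .
\end{equation}
Hence $K_lS^{-1/2}=O_p(1)$ and $K_l=O_p(T^{1/8})$. Also
\[
\hat\Omega=S-N^{-1/2}\textstyle\sum_l\delta_l(K_l+K_l')+O_p(1/N),
\]
so $S^{-1/2}\hat\Omega S^{-1/2}=I+O_p(N^{-1/2})$. Inverting, and using $S^{-1}=A+O_p(\varepsilon)$,
\begin{equation}\label{inv}
\hat\Omega^{-1}=A+N^{-1/2}\textstyle\sum_l\delta_lA(K_l+K_l')A+O_p(1/N).
\end{equation}
By \eqref{bessel} and Lemmas~\ref{l:eig} and~\ref{l:res}(iv),
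\begin{equation}\label{Kl}
\|S^{-1/2}K_l'\ell\|^2\le\frac2N\sum_i(U_{il}'\ell)^2+\frac2{NT}\sum_i(w_{il}'\ell)^2=O_p(T^{-3/4}),
\end{equation}
so $U'AK_l'\ell=o_p(1)$.

Next, $U'AK_l\ell=N^{-1}\sum_i(U'A\tilde q_{il})\xi_i'\ell$. Since $N^{-1}\sum_i(\xi_i'\ell)^2=O_p(1)$, the Cauchy--Schwarz inequality and Lemmas~\ref{l:eig} and~\ref{l:res} allow us to replace $U'A\tilde q_{il}$ by $U'QU_{il}$ at a cost of $o_p(1)$. For bounded constants $a_i$, the variable $N^{-1}\sum_ia_i\xi_i'\ell$ changes by $O_L(1/N)$ when a unit is deleted. By \eqref{SM} and Lemma~\ref{l:res}(ii), its mean is $N^{-1}\sum_ia_i(1-\bar\phi_i)+o(1)$. Thus \eqref{ES} yields, with $D_l$ denoting column $l$ of $D$,
\begin{equation}\label{Dl}
V_2U'A(K_l+K_l')\ell=D_l+o_p(1).
\end{equation}

\emph{Step 3: the limit law.} Let $\hat U=\bar q/\sqrt T=U+O_p(T^{-1/2})$. Lemma~\ref{l:jac} gives $\sqrt N(\hat U-U)'\ell=o_p(1)$. By \eqref{inv} and Lemma~\ref{l:res},
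\[
NT\hat V_2=(\hat U'\hat\Omega^{-1}\hat U)^{-1}=V_2+o_p(1).
\]
Using \eqref{inv}, \eqref{Dl} and the matrix $B$ of Lemma~\ref{l:one},
\[
\sqrt{NT}(\hat\theta_2-\theta)=(\hat U'\hat\Omega^{-1}\hat U)^{-1}\sqrt N\hat U'\hat\Omega^{-1}\bar\xi=\sqrt N(V_2U'\ell+DB'\bar\xi)+o_p(1).
\]
Since $B'U=I+o(1)$ and $B'\bar\Sigma B=V_1+o(1)$, \eqref{joint} and the Cram\'er--Wold device give asymptotic normality with variance $V_N$.

To bound $V_N$ below, write $V_N=(I+D)V_2(I+D)'+D(V_1-V_2)D'$. Lemma~\ref{l:res}(iii) implies $1-\bar\phi_i\asymp\kappa^2$. Hence $\|D\|\le C\kappa^2$ and $\bar\Sigma-Q^{-1}\succeq C^{-1}\kappa^2I$. As $B'Q^{-1}B\succeq B'UV_2U'B$, it follows that $V_1-V_2\succeq(C^{-1}\kappa^2-o(1))I$. Let $a$ be a unit vector. If $\|D'a\|\le1/2$, the first term of $a'V_Na$ is bounded away from zero and the second is at least $-o(1)$. Otherwise $\kappa^2\ge C^{-1}$, and the second term is bounded away from zero.

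\emph{Step 4: the variance estimate.} Column $l$ of $\hat D$ is
\[
(\hat U'\hat\Omega^{-1}\hat U)^{-1}\hat U'\hat\Omega^{-1}\{K_l+K_l'+O_p(N^{-1/2})\}\hat\Omega^{-1}\bar g(\hat\theta_2).
\]
Here $\bar g(\hat\theta_2)-\bar\xi$ and $\hat\Omega^{-1}-A$ are $O_p(N^{-1/2})$, while $K_l=O_p(T^{1/8})$. So \eqref{Dl} gives $\hat D=D+o_p(1)$.

In the notation of Lemma~\ref{l:one}, $NT\hat V_1=\hat M^{-1}(\hat L'\hat\Omega\hat L/T)\hat M^{-1}$, where $\hat M=\hat L'\bar q/T=M+o_p(1)$. Now $\hat\Omega-S=o_p(1)$ and $\|S\|\|\hat L-L\|^2/T=o_p(1)$. Chebyshev's inequality gives $L'(S-\bar\Sigma)L/T=o_p(1)$. Hence $NT\hat V_1=V_1+o_p(1)$, and $NT\hat V_W=V_N+o_p(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:V}]
Now $\Lambda_i=\Lambda$, $U_i=U$ and $\bar\phi_i=\bar\phi$ do not depend on $i$. Since $\sum_i(1-\phi_i)=\tr P=m-\varepsilon\tr A$, Lemma~\ref{l:res}(ii) gives $\bar\phi\to1-c$. Therefore $D=(1-\bar\phi)I\to cI$. Also $T^{-1}\bar\gamma'\Lambda^{-1}\bar\gamma=V_0^{-1}$, so $V_2=(1-c)V_0+o(1)$ by \eqref{QU}. Substitute these in $V_N$.
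\end{proof}

\subsection{Proofs for Section \ref{sec:J}}
Let $J_0=N\bar\xi'A\bar\xi$ and
\[
G=\sum_{i\ne j}P_{ij}=J_0-m+\varepsilon\tr A,\qquad b_0=\sum_{i\ne j}\frac{P_{ij}^3}{\phi_i\phi_j},\qquad s^2=2\sum_i\bar\phi_i(1-\bar\phi_i).
\]
Note that $s\asymp T$, because $1-\bar\phi_i\asymp\kappa^2$.

\begin{proof}[Proof of Theorem \ref{thm:Jc}]
\emph{Step 1: $(G-EG)/s\dto\cN(0,1)$.} We apply Lemma~\ref{l:clt} to $X=(G-EG)/T$, along subsequences. By \eqref{SM} we can take
\[
TX_i=\phi_ir_i-E\phi_ir_i,\qquad T\Delta_i=1-\phi_i+2\phi_ir_i-\phi_ir_i^2+\varepsilon\tr(A-A_i).
\]
Both are $O_L(\kappa)$, and $NE_iX_i=O_L(T^{-1/2})$ by Lemma~\ref{l:third}(ii). Lemma~\ref{l:mu} gives $E\phi_ir_i=O(\kappa T/N)$. Lemma~\ref{l:third}(iii) gives
\[
E_ir_i^3=O_L(\min\{\kappa^3,\kappa T^{-1/2}\})=O_L(\kappa^2T^{-1/4}).
\]
Replacing $\phi_i$ by $\bar\phi_i$ and using $E_ir_i=0$, we obtain
\[
T^2E_i(X_i\Delta_i)=2\bar\phi_i^2\ell_i'\Sigma_i\ell_i+O_L(\kappa^2T^{-1/4}).
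\]
Deleting another unit changes $\ell_i'\Sigma_i\ell_i$ by $O_L(\kappa/N)$, so it is within $O_L(\kappa^2/T)$ of its mean. The lemma thus applies, with variance $2T^{-2}\sum_iE\phi_i^2r_i^2+o(1)$. Since $P^2=P+O_L(\varepsilon)$, summing the entries of both matrices and using \eqref{SM} gives
\[
\sum_i\phi_i^2r_i^2=\sum_i\phi_i(1-\phi_i)+\sum_i(2\phi_i-1)\phi_ir_i+O_L(N\varepsilon).
\]
The right side has mean $s^2/2+O(T^{3/2})$ by Lemma~\ref{l:res}(ii), as required.

\emph{Step 2: $EG=Eb_0+O(1)$.} Fix $i\ne j$. Let $h$ be the $2\times2$ matrix with entries $h_{kl}=\xi_k'A_{ij}\xi_l/N$, $k,l\in\{i,j\}$. By the Woodbury formula, the corresponding submatrix of $P$ is $I-(I+h)^{-1}$. Writing out the inverse yields
\begin{equation}\label{two}
P_{ij}-\frac{P_{ij}^3}{(1-P_{ii})(1-P_{jj})}=\frac{h_{ij}}{(1+h_{ii})(1+h_{jj})}.
\end{equation}
In the notation of Lemma~\ref{l:mu}, the right side has mean
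\[
E\mu_i(A_{ij})'A_{ij}\mu_j(A_{ij})/N=O(T^2/N^3).
\]
Summing over $i\ne j$ gives the claim.

\emph{Step 3: $b_0-Eb_0=O_L(\sqrt T)$.} As $1/\phi_i=O_L(1)$, replacing the denominators by $\bar\phi_i\bar\phi_j$ costs $O_L(\omega T^3/N)=O_L(\sqrt T)$. Delete unit $k$ from the resulting sum. The terms with index $k$ total $O_L(T^3/N^2)$. In the others,
\[
P_{ij}=P_{ij}^{(k)}-\phi_kp_ip_j,\qquad P^{(k)}_{ij}=\xi_i'A_k\xi_j/N,\qquad p_i=\xi_i'A_k\xi_k/N=O_L(T/N).
\]
The sum therefore changes by $-3\phi_kp'Yp+O_L(T/N)$, where $Y$ has zero diagonal and $Y_{ij}=(P^{(k)}_{ij})^2/(\bar\phi_i\bar\phi_j)$. We have $\|Y\|_F=O_L(1)$ and $p=Z\xi_k$ with $Z'Z\preceq A_k/N$, and neither $Y$ nor $Z$ involves unit $k$. Lemma~\ref{l:unit}(ii) gives $p'Yp=O_L(T/N)$. By \eqref{ES}, the sum is within $O_L(1)$ of its mean.

\emph{Step 4: feasibility.} By Theorem~\ref{thm:W}, $J=N\bar\xi'\hat\Omega^{-1}\bar\xi+O_p(1)$. By \eqref{inv}, \eqref{Kl} and $S^{1/2}\ell=O_p(\kappa)$,
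\begin{equation}\label{JG}
J=J_0+2\sqrt N\textstyle\sum_l\delta_l\ell'K_l\ell+O_p(1)=m+G+O_p(T^{5/8}).
\end{equation}
Let $\Xi$ and $\hat\Xi$ have rows $\xi_i'$ and $\hat g_i'$. Then $\hat P$ is the projection on the columns of $\hat\Xi$, and $P$ is within $O_p(\varepsilon)$ of the projection $P^0$ on the columns of $\Xi$. With probability tending to one both projections have rank $m$, and then
\[
\|\hat P-P^0\|_F^2=2\|(I-\hat P)P^0\|_F^2\le\frac{2\|\hat\Xi-\Xi\|_F^2}{N\lambda_{\min}(S)}=O_p(T/N).
\]
With Lemma~\ref{l:res}(ii), this gives $\hat s^2=s^2+O_p(T^{3/2})$. Since $\omega=O(N^{-1/4})$, we also have $\max_i|\phi_i-\bar\phi_i|=o_p(1)$. So all denominators in $\hat b$ and $b_0$ exceed $C^{-1}$ with probability tending to one. Writing $\epsilon=\|\hat P-P\|_F=o_p(1)$, on that event
\[
|\hat b-b_0|\le C\epsilon\Big\{\Big(\sum_{i\ne j}P_{ij}^4\Big)^{1/2}+\epsilon^2+\sum_{i\ne j}|P_{ij}|^3\Big\}=o_p(T).
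\]
Thus $J-m-\hat b=G-EG+o_p(T)$, and Step 1 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:J}]
Here $s^2/(2m)\to1-c$, because $N(1-\bar\phi)=m+O(T^{3/2})$. Also $\sqrt{2m}\sim T\sqrt d$. By \eqref{JG} and Steps 1 and 2 above, it suffices to show that $Eb_0/T\to2c(1-c)$.

By \eqref{SM}, $P_{ij}=\phi_i\phi_{j|i}\xi_i'A_{ij}\xi_j/N$. Further,
\[
\xi_i'Q\xi_j=\bar\phi^{-1}\psi_i'\Lambda^{-1}\psi_j-\psi_i'R\psi_j,
\]
where the last term is $O_L(\|R\|_F)=O_L(\sqrt T)$. Lemmas~\ref{l:res}(ii) and~\ref{l:cube} now give
\[
Eb_0=\bar\phi N^{-3}\sum_{i\ne j}E(\psi_i'\Lambda^{-1}\psi_j)^3+O(\sqrt T).
\]
Write $\psi_i'\Lambda^{-1}\psi_j=\sum_{s<t}a_sb_t$ with $a_s=e_{is}'\Gamma_s^{-1}e_{js}$ and $b_t=v_{it}v_{jt}/\sigma_t^2$. These variables are centered and independent across dates. For $t\ge1$ we have $Ea_t^2=d$ and $Ea_tb_t=Eb_t^2=1$. A product of three terms has nonzero mean only if its three pairs of dates coincide or form a triangle. Coinciding pairs, and triangles containing date $0$, contribute $O(T^2)$. Each triangle $1\le r<s<t$ contributes $6Ea_r^2\,Ea_sb_s\,Eb_t^2=6d$. The third moment is thus $dT^3+O(T^2)$. Since $dT^2/N\to2c$ and $\bar\phi\to1-c$, the claim follows.
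\end{proof}

\section{Lemmas}\label{app:lem}

Assumptions \ref{a1}--\ref{a3} are in force throughout. Let $Y$ be a vector-valued function of independent variables, and let $Y_j$ be any function that does not involve the $j$th. Then
\begin{equation}\label{ES}
Y-Y_j=O_L(a_j)\ \text{for all }j\quad\Longrightarrow\quad Y-EY=O_L\Big(\big(\textstyle\sum_ja_j^2\big)^{1/2}\Big),
\end{equation}
with constants free of the dimension. Indeed, the $j$th Doob martingale difference of $Y$ equals that of $Y-Y_j$. The claim then follows from Minkowski's inequality and the square function inequality for Hilbert space martingales (Burkholder, 1988). For the Efron--Stein, bounded differences, symmetrization and contraction inequalities, see Boucheron et al.\ (2013).

\subsection{Forms in the shocks of one unit}
We drop the index $i$. Let $\Psi$ collect the entries of $e_se_t'-Ee_se_t'$, $0\le s,t\le T$.

\begin{lemma}\label{l:unit}
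For a nonrandom matrix $Z$, and a symmetric trilinear form $\mathcal B$ with $|\mathcal B[x,y,z]|\le\|x\|\|y\|\|z\|$:
\begin{enumerate}
\item[(i)] $Z\Psi=O_L(\|Z\|_F)$;
\item[(ii)] $\Psi'Z\Psi-E\Psi'Z\Psi=O_L(\sqrt T\|Z\|_F)$ and $\Psi'Z\Psi=O_L(T\|Z\|_F)$;
\item[(iii)] $\operatorname{var}\mathcal B[\Psi,\Psi,\Psi]\le CT^{11/2}$.
\end{enumerate}
\end{lemma}

Since the block matrix $(\Pi_{ts})$ has bounded norm, $\psi$, $\xi$ and the columns of $\dot\psi-\gamma$ and $w$ are images of $\Psi$ under bounded linear maps. The lemma therefore covers forms in these vectors. We apply it conditionally when the coefficients depend on other units.

\begin{proof}
Let $\Psi_t$ keep the coordinates of $\Psi$ that involve date $t$ and set the rest to zero. Then $\Psi-\Psi_t$ does not involve $e_t$, and each coordinate is kept for at most two dates.

(i) Let $a_t$ be the part of a vector $a$ that involves date $t$. Then $a'\Psi_t$ is a centered quadratic form in $e_t$ plus the inner product of $e_t$ with a sum of independent centered vectors. By \eqref{ES} it is $O_L(\|a_t\|)$, and a second use of \eqref{ES} gives $a'\Psi=O_L(\|a\|)$. Apply this to the rows of $Z$ and use Minkowski's inequality.

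(ii) Take $Z$ symmetric and let $Z_t$ keep the rows that involve date $t$. Removing $\Psi_t$ changes the form by $\Psi_t'Z_t(2\Psi-\Psi_t)=O_L(\sqrt T\|Z_t\|_F)$, by (i). Apply \eqref{ES}. The mean is $O(T\|Z\|_F)$ because $E\Psi\Psi'$ is bounded and has dimension $O(T^2)$.

(iii) Let $b=\mathcal B[\Psi,\Psi,\cdot\,]=O_L(T^2)$. Removing $\Psi_t$ changes the form by $3b'\Psi_t+O_L(T^2)$. Now $\sum_t(b'\Psi_t)^2\le2\|b\|^2\max_t\|\Psi_t\|^2$, and the maximum has $L^2$ norm $O(T^{3/2})$. Apply the Efron--Stein inequality.
\end{proof}

\begin{lemma}\label{l:band}
Let $a$ be banded and write $a'\psi=\sum_t(a_t'e)v_t$.
\begin{enumerate}
\item[(i)] There are combinations $f_t'e$ of the entries of $z^t$ with $\|f_t-a_t\|^2\le C/t$, such that the array of $\sum_{t<T}(f_t'e)v_t^*$ is within $O(\sqrt{\log T})$ of $a$. In particular, $a$ is within $O(\sqrt{\log T})$ of $\mathcal M$.
\item[(ii)] $\|E(a'\psi)\psi\psi'\|\le C$.
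\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\tilde e_0=0$ and $\tilde e_s=e_s-s^{-1}\sum_{r=1}^se_r$. Since $z_r-\Phi z_{r-1}=\alpha+e_r$, the vector $\tilde e_s$ is linear in $z_0,\dots,z_s$. Take $f_t'e=\sum_{s<t}a_{st}'\tilde e_s$. Then
\[
\|f_t-a_t\|\le C\textstyle\sum_{s<t}\rho^{t-s}(s+1)^{-1/2}\le Ct^{-1/2}.
\]
As $FF'=I$, replacing $f_t$ by $a_t$ moves the array by $O(\sqrt{\log T})$. Append a zero row to $F$, so that $\|I-F\|_F^2=O(\log T)$. The block matrix $(a_{st})$ has bounded spectral norm, so replacing $v_t^*$ by $v_t$ also moves the array by $O(\sqrt{\log T})$.

(ii) Expand $E(a'\psi)(b'\psi)^2$ for a unit array $b$. Only triples of pairs that coincide or form a triangle contribute. Let $\mathsf A$ and $\mathsf B$ be the symmetric matrices with entries $\|a_{st}\|$ and $\|b_{st}\|$. The total is at most $C\max\|a_{st}\|+C\tr(\mathsf A\mathsf B^2)\le C$, because $\|\mathsf A\|\le C$.
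\end{proof}

\subsection{The weighting matrix}

\begin{lemma}\label{l:eig}
For some $\lambda_*>0$ and every set $I$ of at most three units,
\[
\Pr\{\lambda_{\min}(S_I)<\lambda_*\}\le Ce^{-N/C},
\]
and hence $A_I=O_L(1)$. The same probability bound holds for $N^{-1}\sum_ie_ie_i'$. Moreover, $S$ and $N^{-1}\sum_iw_{il}w_{il}'$ are $O_p(T^{1/4})$.
\end{lemma}

\begin{proof}
Fix $\beta,\lambda_0>0$ with $m\le(1-4\beta)N$ for large $N$ and $\Sigma_i\succeq\lambda_0I$. Split the retained units into sets $I_1$ and $I_2$ of sizes at least $(1-2\beta)N$ and $\beta N$. Let $S^{(1)}=N^{-1}\sum_{I_1}\xi_i\xi_i'$. For a fixed $\lambda>0$, put $Y=(S^{(1)}+\lambda I)^{-1}$ and $\tau=\tr Y/N$.

Deleting a unit changes $\tau$ by at most $1/(N\lambda)$. So $h_i=\xi_i'Y_i\xi_i/N\ge\lambda_0E\tau-O_L(T^{-1/2})$, by \eqref{ES} and Lemma~\ref{l:unit}(ii). Take expectations in
\[
m\ge\tr YS^{(1)}=\textstyle\sum_{I_1}h_i/(1+h_i)
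\]
to get $\limsup E\tau\le1/(2\beta\lambda_0)$. By bounded differences, $\tau\le1/(\beta\lambda_0)$ except with exponentially small probability. This bound on $\tau$ does not depend on $\lambda$.

Condition on such a realization of the units in $I_1$. We use the small ball method of Koltchinskii and Mendelson (2015) on the set $\mathcal K$ of unit vectors with $x'S^{(1)}x\le\lambda$. By Lemma~\ref{l:unit}(i) and the Paley--Zygmund inequality, $E\min(|x'\xi_i|,1)\ge p_0>0$ for all unit $x$. On $\mathcal K$ we have $x'Y^{-1}x\le2\lambda$. Symmetrization and contraction, with independent signs $\varsigma_i$, give
\begin{multline*}
E\sup_{\mathcal K}\Big|\frac1N\sum_{I_2}\{\min(|x'\xi_i|,1)-E\min(|x'\xi_i|,1)\}\Big|\\
\le4\sqrt{2\lambda}\,E\Big\|\frac1N\sum_{I_2}\varsigma_iY^{1/2}\xi_i\Big\|\le C\sqrt{\lambda\tau}.
\end{multline*}
Choose $\lambda$ so that this is below $\beta p_0/4$. By bounded differences, $N^{-1}\sum_{I_2}|x'\xi_i|\ge\beta p_0/2$ throughout $\mathcal K$, except with exponentially small probability. Then $\lambda_{\min}(S_I)\ge\min\{\lambda,(\beta p_0/2)^2\}$. As $\|A_I\|\le N^3$ always, $A_I=O_L(1)$. For $e_i$, apply the same argument on the whole sphere, where the expected supremum is $O(\sqrt{T/N})$.

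For independent positive semidefinite $m\times m$ matrices $Z_i$, Tropp (2016) shows that
\[
E\big\|\textstyle\sum_i Z_i\big\|\le2\big\|\sum_i EZ_i\big\|+C\log(2m)\,E\max_i\|Z_i\|.
\]
For $Z_i=\xi_i\xi_i'/N$ or $w_{il}w_{il}'/N$, the last expectation is at most $CT^2N^{-15/16}\le CT^{1/8}$.
\end{proof}

\begin{lemma}\label{l:res}
Let $a,b$ be nonrandom unit vectors, $Z$ a nonrandom matrix and $|I|\le3$.
\begin{enumerate}
\item[(i)] $a'(A_I-\bar A)b=O_L(N^{-1/2})$ and $\tr Z(A_I-\bar A)=O_L(\sqrt{T/N}\|Z\|_F)$.
\item[(ii)] $\phi_i$, $\phi_{i|j}$ and $\phi_{i|jk}$ all equal $\bar\phi_i+O_L(\omega)$.
\item[(iii)] $\|\bar A-Q\|=O(T^{-1/2})$ and $\|\bar A-Q\|_F=O(1)$.
\item[(iv)] $a'\ell$ and $a'\ell_i$ are $O_L(\sqrt{T/N})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{SM} and Lemma~\ref{l:unit}, one deletion changes $a'Ab$ by $O_L(1/N)$ and $\tr ZA$ by $O_L(T\|Z\|_F/N)$. We may thus take $I$ empty, and \eqref{ES} gives the first claim. Put $\phi_i^0=\phi(\tr\Sigma_iA_i/N)$. By Lemma~\ref{l:unit}(ii), $\phi_i-\phi_i^0=O_L(\omega)$ and
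\[
\tr ZA=\tr ZA_i-\phi_i^0\tr(\Sigma_iA_iZA_i)/N+O_L(\sqrt T\|Z\|_F/N).
\]
The first two terms on the right do not involve unit $i$, so \eqref{ES} gives the second claim.

(ii) This follows from (i) and Lemma~\ref{l:unit}(ii).

(iii) Take expectations in $I-\varepsilon A=SA=N^{-1}\sum_i\phi_i\xi_i\xi_i'A_i$ to get
\[
I-Q^{-1}\bar A=\varepsilon\bar A+\frac1N\sum_i\bar\phi_i\Sigma_iE(A_i-A)+\frac1N\sum_iE(\phi_i-\bar\phi_i)\xi_i\xi_i'A_i .
\]
The first two terms have spectral norm $O(1/N)$ and Frobenius norm $O(T/N)$. The third has spectral norm $O(\omega)$. To bound its Frobenius norm, let $\|Z\|_F=1$. By (i) and Lemma~\ref{l:unit}(ii),
\[
\xi_i'A_iZ\xi_i=\tr(\bar AZ\Sigma_i)+O_L(\sqrt T),
\]
where the trace is $O(T)$. Also $E\xi_i'A_i\xi_i/N=\tr\Sigma_i\bar A/N+O(T^2/N^2)$, so Taylor's formula gives $E\phi_i-\bar\phi_i=O(\omega^2)$. Therefore $E(\phi_i-\bar\phi_i)\xi_i'A_iZ\xi_i=O(T\omega^2+\sqrt T\omega)=O(1)$.

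(iv) One deletion changes $a'\ell$ by $O_L(1/N)$, and $Ea'\ell=N^{-1}\sum_iE(\phi_i-\bar\phi_i)a'A_i\xi_i=O(\omega)$. Apply \eqref{ES}.
\end{proof}

\subsection{Correlation between moments and weights}
For a positive semidefinite $Z$ and a vector $b$ that do not involve unit $i$, define
\[
\mu_i(Z)=E_i\,\xi_i\phi(\xi_i'Z\xi_i/N),\qquad\cT_i(b)=E_i(b'\xi_i)\xi_i\xi_i',\qquad\nu_i=E_i\,\xi_i\xi_i'(A_i-\bar A)\xi_i .
\]
For scalar $X$, both $\|E_i\psi_iX\|$ and $\|E_i\xi_iX\|$ are at most $C(E_iX^2)^{1/2}$. Lemma~\ref{l:unit} gives
\begin{equation}\label{Tb}
\|\cT_i(b)\|\le C\|b\|,\qquad\|\cT_i(b)\|_F\le C\sqrt T\|b\|,
\end{equation}
the latter because $\tr\cT_i(b)Z=\operatorname{cov}(b'\xi_i,\xi_i'Z\xi_i)$ for nonrandom $b$ and $Z$.

\begin{lemma}\label{l:mu}
We have $\mu_i(\bar A)=O(T/N)$ and $U'Q\mu_i(\bar A)=O(\sqrt{T\log T}/N)$. Further, $\mu_i(A_i)$ and $\mu_i(A_{ij})$ are $O_L(T/N)$, $\nu_i=O_L(T)$, and
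\begin{equation}\label{muexp}
\mu_i(A_i)=\mu_i(\bar A)-\bar\phi_i^2\nu_i/N+O_L(\sqrt T/N).
\end{equation}
\end{lemma}

\begin{proof}
Drop the index $i$ and write $\xi'\bar A\xi/N=h+k$, where
\[
h=\psi'\Lambda_\phi^{-1}\psi/N,\qquad k=\{\xi'(\bar A-Q)\xi-\psi'R\psi\}/N .
\]
By Lemmas~\ref{l:unit} and~\ref{l:res}(iii), $h-Eh=O_L(\omega)$ and $\psi'R\psi=\|R^{1/2}\psi\|^2=O_L(T)$. Likewise $\xi'(\bar A-Q)\xi$ is $O_L(T)$ and has standard deviation $O(\sqrt T)$. Taylor's formula gives
\begin{equation}\label{tay}
E\psi\phi(h+k)=E\psi\phi(h)-\phi'(Eh)E\psi\psi'R\psi/N+O(\sqrt T/N).
\end{equation}

As $\Lambda_\phi$ is block diagonal, $h$ is a sum over pairs of dates of nonnegative terms, each $O_L(1/N)$. Fix $s<t$ and write $h=h_\emptyset+h_s+h_t+h_{st}$, according to which of these two dates a term involves. Then
\[
|\phi(h)-\phi(h_\emptyset+h_s)-\phi(h_\emptyset+h_t)+\phi(h_\emptyset)|\le h_{st}+2h_sh_t=O_L(1/N).
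\]
Each of the last three terms on the left omits $e_s$ or $e_t$, and so is uncorrelated with $e_sv_t$. Every block of $E\psi\phi(h)$ is thus $O(1/N)$. Consequently its norm, and its inner product with any banded array $a$, are $O(T/N)$.

The second term in \eqref{tay} has the same two properties. Indeed, $\psi'R\psi=O_L(T)$, and $|E(a'\psi)\psi'R\psi|\le C\tr R=O(T)$ by Lemma~\ref{l:band}(ii). Since $\mu_i(\bar A)=H'E\psi\phi(h+k)$ and banded arrays have norm $O(\sqrt T)$, the first two claims follow from \eqref{QU}.

Conditioning on $\xi_i$, Lemma~\ref{l:res}(i) gives $\xi_i'(A_I-\bar A)\xi_i=O_L(T)$ for $i\in I$. This yields the bounds on $\mu_i(A_I)$ and $\nu_i$. Finally, $\phi'(\xi_i'\bar A\xi_i/N)=-\bar\phi_i^2+O_L(\omega)$, so another Taylor expansion gives \eqref{muexp}.
\end{proof}

For a given $i$, call a vector \emph{stable} if it equals $\ell_i$, $a$ or $A_ia$, with $a$ bounded and nonrandom.

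\begin{lemma}\label{l:third}
Let $u=Ua$ with $a$ fixed, and let $b,\tilde b$ be stable. Then
\begin{enumerate}
\item[(i)] $E_i\phi_iu'A_i\xi_i=O_L(T^{3/4}/N)$;
\item[(ii)] $E_i\phi_ir_i-E\phi_ir_i=O_L(\sqrt T/N)$;
\item[(iii)] $E_i(b'\xi_i)(\tilde b'\xi_i)r_i=O_L(\sqrt{T/N})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\ne i$ let $\zeta_j=A_{ij}\xi_j$. Let $b_j=O_L(1)$ and $\nu_{ij}=O_L(T)$ be the versions of $b$ and $\nu_i$ with unit $j$ deleted. By \eqref{SM},
\[
b=b_j+O_L(1)\zeta_j/N,\qquad\nu_i=\nu_{ij}-\phi_{j|i}\cT_i(\zeta_j)\zeta_j/N,
\]
where the $O_L(1)$ factor is scalar. The form $x'\cT_i(y)z$ is symmetric in $x,y,z$. By \eqref{Tb} and Lemma~\ref{l:unit} applied to unit $j$,
\[
\cT_i(b_j)\zeta_j=O_L(\sqrt T),\qquad\zeta_j'\cT_i(b_j)\zeta_j=O_L(T^{3/2}),\qquad\zeta_j'\nu_{ij}=O_L(T).
\]
It follows that
\begin{equation}\label{incr}
\cT_i(b)\tilde b-\cT_i(b_j)\tilde b_j=O_L(\sqrt T/N),\qquad b'\nu_i-b_j'\nu_{ij}=O_L(T^{3/2}/N).
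\end{equation}
By \eqref{ES}, $\cT_i(b)\tilde b$ is within $O_L(\sqrt{T/N})$ of its mean, which is bounded, and $b'\nu_i$ is within $O_L(\sqrt T)$ of its mean.

The quantity in (iii) is $\ell_i'\cT_i(b)\tilde b$, so (iii) follows from Lemma~\ref{l:res}(iv). Since $E_i\phi_ir_i=\ell_i'\mu_i(A_i)$, (ii) follows from Lemma~\ref{l:mu} and Lemma~\ref{l:res}(iv).

The quantity in (i) is $u'A_i\mu_i(A_i)$. By Lemmas~\ref{l:res} and~\ref{l:mu}, $u'A_i\mu_i(\bar A)=O_L(\sqrt{T\log T}/N)$. In view of \eqref{muexp}, it remains to show that $Eu'A_i\nu_i=O(T^{3/4})$. We evaluate $Eu'Q\nu_i$ in two ways. First,
\[
u'Q\nu_i=\tr\cT_i(Qu)(A_i-\bar A)=O_L(1)
\]
by \eqref{Tb} and Lemma~\ref{l:res}(i). Second, inserting $I=(S_i+\varepsilon I)A_i$,
\[
Eu'Q\nu_i=\frac1N\sum_{j\ne i}E\,\phi_{j|i}(u'Q\xi_j)\big\{\zeta_j'\nu_{ij}-\phi_{j|i}\zeta_j'\cT_i(\zeta_j)\zeta_j/N\big\}+o(1).
\]
Both terms in braces are $O_L(T)$, so replacing $\phi_{j|i}$ by $\bar\phi_j$ costs $O(\sqrt T)$. Given the other units, $\zeta_j'\cT_i(\zeta_j)\zeta_j$ is a cubic form in $\xi_j$ of norm $O_L(1)$, and $u'Q\xi_j$ is centered. By Lemma~\ref{l:unit}(iii), the second term contributes $O(T^{11/4}/N)=O(T^{3/4})$. By \eqref{incr}, the first contributes
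\[
\frac1N\sum_{j\ne i}\bar\phi_jEu'Q\Sigma_jA_{ij}\nu_{ij}=\frac1N\sum_{j\ne i}\bar\phi_jEu'Q\Sigma_jA_i\nu_i+o(1)=Eu'A_i\nu_i+o(1).
\]
Comparing the two evaluations proves (i).
\end{proof}

\begin{lemma}\label{l:jac}
$\bar w'\ell=O_L(N^{-1/2})$.
\end{lemma}

\begin{proof}
Treat one column at a time. By \eqref{SM},
\[
w_i'\ell=w_i'\ell_i+\phi_i(1-r_i)w_i'A_i\xi_i/N=O_L(1).
\]
So one deletion changes $\bar w'\ell$ by $O_L(1/N)$. By \eqref{ES}, it suffices to show that $E\phi_i(1-r_i)w_i'A_i\xi_i=O(T)$. Replacing $A_i$ by $\bar A$ costs $O(T)$, by Lemma~\ref{l:res}(i). Next,
\[
Ew_i'\bar A\xi_i=Ew_i'(\bar A-Q)\xi_i+E(\dot\psi_i-\gamma_i)'(\Lambda_\phi^{-1}-R)\psi_i=O(T).
\]
Indeed, $\|\bar A-Q\|_F=O(1)$ and $\tr R=O(T)$, and the term in $\Lambda_\phi^{-1}$ vanishes because $v_{it}$ is independent of $(e_{is},\xo_{it})$ for $s<t$. Lemma~\ref{l:unit}(ii) now gives $w_i'\bar A\xi_i=O_L(T^{3/2})$, so replacing $\phi_i$ by $\bar\phi_i$ also costs $O(T)$. Finally,
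\[
Er_iw_i'\bar A\xi_i=(E\ell_i)'E\xi_iw_i'\bar A\xi_i=O(\sqrt{T/N}\,T^{3/2})=O(T)
\]
by Lemma~\ref{l:res}(iv).
\end{proof}

\begin{lemma}\label{l:cube}
For $i\ne j$, $E(\xi_i'A_{ij}\xi_j)^3=E(\xi_i'Q\xi_j)^3+O(T^{5/2})$.
\end{lemma}

\begin{proof}
Let $X=\xi_i'A_{ij}\xi_j$ and $x=\xi_i'Q\xi_j$, both $O_L(T)$, and let $Y=X^2+Xx+x^2$. We must compare $EXY$ with $ExY$. With $\zeta_k=A_{ijk}\xi_k$, inserting $I=(S_{ij}+\varepsilon I)A_{ij}$ gives
\[
ExY=\frac1N\sum_{k\ne i,j}E\,\phi_{k|ij}(\xi_i'Q\xi_k)(\xi_j'\zeta_k)Y+o(1).
\]
Let $X_k,Y_k$ be the versions with unit $k$ deleted. Then
\[
X-X_k=-\phi_{k|ij}(\xi_i'\zeta_k)(\xi_j'\zeta_k)/N=O_L(1),\qquad Y=Y_k+(2X_k+x)(X-X_k)+O_L(1).
\]
The last term of $Y$ contributes $O(T^2)$ to the $k$th summand. After integration over units $i$ and $j$, the middle term contributes
\[
-\phi_{k|ij}^2\,\zeta_k'\cT_i(Q\xi_k)(2A_{ijk}+Q)\cT_j(\zeta_k)\zeta_k/N=O_L(T^2).
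\]
The first contributes $\phi_{k|ij}\xi_k'QZA_{ijk}\xi_k$, where $Z=E_iE_j\,Y_k\xi_i\xi_j'$. Since $\xi_i\otimes\xi_j$ has bounded covariance matrix, $\|Z\|_F=O_L(T^2)$. This quadratic form in $\xi_k$ is thus $O_L(T^3)$, and replacing $\phi_{k|ij}$ by $\bar\phi_k$ costs $O(T^{5/2})$. Integrate over unit $k$, and then restore that unit in $A_{ijk}$ and $Y_k$ at a cost of $O(T^2)$. The $k$th summand becomes $\bar\phi_kE(\xi_i'Q\Sigma_kA_{ij}\xi_j)Y+O(T^{5/2})$. Averaging over $k$ gives $EXY+O(T^{5/2})$.
\end{proof}

\subsection{Normal approximation and the first step}
The next lemma is a version of Stein's method in the characteristic function form of Tikhomirov (1980).

\begin{lemma}\label{l:clt}
Let $X=\sum_iX_i$, and suppose that $X-\Delta_i$ does not involve unit $i$, where $X_i,\Delta_i=O_L(N^{-1/2})$. Suppose that $NE_iX_i$ and $N\{E_i(X_i\Delta_i)-E(X_i\Delta_i)\}$ tend to zero in $L^1$, uniformly in $i$, and that $\sum_iEX_i\Delta_i\to\sigma^2$. Then $X\dto\cN(0,\sigma^2)$.
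\end{lemma}

\begin{proof}
Let $f(t)=Ee^{\mathrm itX}$. Expanding the exponential and then integrating over unit $i$ first gives
\[
f'(t)=\mathrm i\sum_iE\big[X_i(1+\mathrm it\Delta_i)e^{\mathrm it(X-\Delta_i)}\big]+o(1)=-\sigma^2tf(t)+o(1),
\]
uniformly for bounded $t$. Since $f(0)=1$, it follows that $f(t)\to e^{-\sigma^2t^2/2}$.
\end{proof}

Let $\mathsf P_t$ be the projection on the columns of the $N\times dt$ matrix of date $t$ instruments. Let $X_t^*$ and $v_t^*$ stack $x_{it}^{*\prime}$ and $v_{it}^*$ over $i$, and let $\hat x_{it}'$ be row $i$ of $\mathsf P_tX_t^*$. Then $\hat L=\hat W\bar q$ holds the coefficients of the combinations $\hat L'\xi_i=\sum_{t<T}\hat x_{it}v_{it}^*$, and $\hat L'\bar g(\hat\theta_1)=0$. The following lemma adapts the analysis of Alvarez and Arellano (2003).

\begin{lemma}\label{l:one}
There is a nonrandom $L=O(\sqrt T)$ with $\hat L-L=O_p(\sqrt{\log T})$ and $\hat L'\bar q/T=M+o_p(1)$. The bounded matrix $B=T^{-1/2}LM^{-1}$ satisfies $B'U=I+o(1)$, $B'\bar\Sigma B=V_1+o(1)$ and
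\[
\sqrt{NT}(\hat\theta_1-\theta)=\sqrt NB'\bar\xi+o_p(1).
\]
\end{lemma}

\begin{proof}
The matrix $\pi=(\Pi_{ts}')$ has banded columns, $\pi'\psi_i=\sum_t\xo_{it}v_{it}$ and $\pi'\bar\gamma=TM\succeq C^{-1}TI$. Lemma~\ref{l:band}(i) provides nonrandom combinations $\tilde x_{it}$ of the instruments with $E\|\tilde x_{it}-\xo_{it}\|^2\le C/t$. Define $L$ by $L'\xi_i=\sum_{t<T}\tilde x_{it}v_{it}^*$. Then $HL=\pi+O(\sqrt{\log T})$, which gives the claims on $B'U$ and $B'\bar\Sigma B$.

Let $Y_t$ stack $(x_{it}^*-\tilde x_{it})'$ over $i$. As $E\|x_{it}^*-\xo_{it}\|^2\le C/(T-t)$, we have $\sum_tE\|Y_t\|_F^2=O(N\log T)$. Row $i$ of $\mathsf P_tY_t$ is $(\hat x_{it}-\tilde x_{it})'$, which equals $e_i'f_t$ for a matrix $f_t$ common to all units. By \eqref{iso} and Lemma~\ref{l:eig},
\[
\|\hat L-L\|_F^2=\sum_t\|f_t\|_F^2\le\frac{\sum_t\|Y_t\|_F^2}{\lambda_{\min}(\sum_ie_ie_i')}=O_p(\log T).
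\]
Since $\bar q=\sqrt TU+O_p(1)$, it follows that $\hat L'\bar q/T=M+o_p(1)$.

As $\hat\theta_1-\theta=(\hat L'\bar q)^{-1}\hat L'\bar\xi$, it remains to prove that
\[
N(\hat L-L)'\bar\xi=\sum_tY_t'\mathsf P_tv_t^*=o_p(\sqrt{NT}).
\]
Split $Y_t=Y_t^-+Y_t^+$ into the parts that are linear in shocks dated before $t$ and from $t$ onwards. The first part contributes $\sum_r(\sum_{t\le r}F_{tr}\mathsf P_tY_t^-)'v_r$. This is a martingale in $r$, with variance $O(N\log T)$ because $\|F\|=1$.

In the second part, the pairs $(Y_{it}^+,v_{it}^*)$ are centered, independent over $i$ and independent of $\mathsf P_t$. Each shock enters $Y_{it}^+$ with a coefficient $O(1/(T-t))$, and $\sum_r|F_{tr}|\le2$. Hence $Y_{it}^+=O_L((T-t)^{-1/2})$ and $EY_{it}^+v_{it}^*=O(1/(T-t))$. Given $\mathsf P_t$, the mean and variance of each entry of $Y_t^{+\prime}\mathsf P_tv_t^*$ are therefore bounded by $C\tr\mathsf P_t/(T-t)$. Summing $L^2$ norms over $t$ gives $O(T\log T)=o(\sqrt{NT})$.
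\end{proof}

\end{document}
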